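\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}

\theoremstyle{definition}
\newtheorem{assump}[equation]{Assumption}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Val}{\mathcal{V}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\rad}{rad}
\renewcommand{\pmod}[1]{\ (\mathrm{mod}~#1)}
\newcommand{\Case}[2]{\par\medskip\noindent\textbf{Case #1.} \textit{#2}}

\begin{document}

\title[Wilson's conjecture in each order and valency]{Unstable circulant graphs with no Wilson type: \\ the valencies that occur in each order}
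\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wilson conjectured that every nontrivially unstable circulant graph satisfies one of four explicit conditions. Hujdurovi\'c, Mitrovi\'c and Morris proved this for valency at most~$7$, and showed that it fails for valency~$8$.

We determine all pairs $(n,d)$ such that the conjecture is true for the circulant graphs of order~$n$ and valency~$d$. In particular, it is true for all graphs of valency~$d$ if and only if $d \le 7$ or $d = 9$, and we obtain the best constant that can replace~$7$ in each order. We also show that the counterexamples of valency~$8$ form a single explicit family, and we list the nontrivially unstable circulant graphs of valency~$9$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X = \Cay(\ZZ_n,S)$ is a circulant graph. Thus $S = -S$ is a subset of $\ZZ_n \setminus \{0\}$, and two elements of~$\ZZ_n$ are adjacent when their difference is in~$S$.

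\begin{defn}[\cite{MSZ}]
The \emph{canonical bipartite double cover} of~$X$ is
\[ BX = X \times K_2 = \Cay\bigl(\ZZ_n \times \ZZ_2,\ S \times \{1\}\bigr). \]
We call $X$ \emph{unstable} when $\Aut BX$ is larger than its subgroup $\Aut X \times \Aut K_2$.
\end{defn}

\begin{defn}[cf.\ \cite{Wilson}]
A graph is \emph{twin-free} when distinct vertices have distinct neighborhoods. An unstable graph is \emph{nontrivially unstable} when it is also connected, nonbipartite and twin-free.
\end{defn}

The following sufficient conditions for instability are due to Wilson. We give them with the corrections made in \cite{QXZ} and~\cite{HMM1}.

\begin{thm}[Wilson {\cite[Appendix~A.1]{Wilson}}] \label{Wilson}
Let $n$ be even, and let $S_e$ and~$S_o$ be the sets of even and odd elements of~$S$. Each of the following implies that $X$ is unstable.
\begin{enumerate}
\item[(C.1)] $S_e + h = S_e$ for some nonzero $h \in 2\ZZ_n$.
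\item[(C.2$'$)] $4 \mid n$, and there is an odd $h \in \ZZ_n$ such that $S_o + 2h = S_o$, and $s + h \in S$ for all $s \in S$ with $s \equiv 0$ or $-h \pmod 4$.
\item[(C.3$'$)] For some subgroup~$H$, the set $R = \{ s \in S \mid s + H \not\subseteq S\}$ is nonempty, the group $K = \langle R \rangle$ has even order, $R \cap 2K = \emptyset$, and either $H \not\subseteq K$ or $H \subseteq 2K$.
\item[(C.4)] $uS = S + (n/2)$ for some $u \in \ZZ_n^\times$.
\end{enumerate}
\end{thm}

\begin{defn}
The graph $X$ has a \emph{Wilson type} if $S$ satisfies one of these four conditions. A \emph{counterexample} is a nontrivially unstable circulant graph with no Wilson type. We let $\Val(n)$ be the set of valencies of the counterexamples of order~$n$.
\end{defn}

Wilson conjectured that there are no counterexamples. This is true if $n$ is odd, because Fernandez and Hujdurovi\'c~\cite{FH} showed that no circulant graph of odd order is nontrivially unstable. It is also true if $n$ is twice a prime~\cite{HMM1} and, by a theorem of Bychawski~\cite{Bychawski}, if $n$ is square-free. In the other direction, Qin, Xia and Zhou~\cite{QXZ} found that $10 \in \Val(24)$. Examples~3.9 and~3.10 of~\cite{HMM1} show that $4p+4 \in \Val(2p^2)$ for every prime $p \equiv 1 \pmod 4$, and that $8 \in \Val(3 \cdot 2^\ell)$ for every even $\ell \ge 4$. Our starting point is the following result.

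\begin{thm}[Hujdurovi\'c--Mitrovi\'c--Morris \cite{HMM2}] \label{seven}
No counterexample has valency less than~$8$.
\end{thm}

Our main theorem replaces this lower bound with the exact set of valencies, for every order.

\begin{thm} \label{main}
Write $n = 2^e m$ with $m$ odd. The set $\Val(n)$ is empty if $e = 0$, if $m = 1$, or if $e \le 2$ and $m$ is either square-free or a power of a prime congruent to~$3$ modulo~$4$.

For every other~$n$, the set $\Val(n)$ consists of the following integers~$d$. In the first three parts, $p$ is the smallest prime whose square divides~$m$.
\begin{enumerate}
\item \label{main-1}
If $e = 1$ and $m$ is not a prime power: the multiples of~$4$ with
\[ 4p + 4 \le d \le n - 4p - 6 . \]
\item \label{main-1pp}
If $e = 1$ and $m = p^k$: the numbers $d = 4(p^j t + l)$ with
\[ 1 \le j < k, \qquad 1 \le l \le (p^j - 3)/2, \qquad 1 \le t \le (p^{k-j} - 3)/2 . \]
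\item \label{main-2}
If $e = 2$: the even numbers with
\[ 2p + 4 \le d \le n - 2p - 6 , \]
except that we omit those with $\min(d, n-2-d) \in \{18, 20, 38, 40\}$ when $m$ is a power of~$5$, and also omit $48$ and~$50$ when $n = 100$.
\item \label{main-3}
If $e = 3$: all $d$ with $10 \le d \le n-5$, except that we require $d \equiv 2$ or $3 \pmod 4$ when $m = 3$.
\item \label{main-4}
If $e \ge 4$: all $d$ with $8 \le d \le n-5$ and $d \notin \{9, 11, 13\}$, except that we require $d \not\equiv 1 \pmod 4$ and $d \neq n - 8$ when $m = 3$.
\end{enumerate}
\end{thm}

Taking the union over all~$n$ gives the full range of valencies in which Wilson's conjecture holds.

\begin{cor}
Every nontrivially unstable circulant graph of valency~$d$ has a Wilson type if and only if $d \le 7$ or $d = 9$.
\end{cor}

Fixing $n$ instead gives the best possible form of Theorem~\ref{seven} in each order.

\begin{cor}
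If $\Val(n)$ is nonempty, then, with $p$ as in Theorem~\ref{main},
\[ \min \Val(n) = \begin{cases}
4p + 4 & \text{if $n \equiv 2 \pmod 4$}, \\
2p + 4 & \text{if $n \equiv 4 \pmod 8$}, \\
10 & \text{if $n \equiv 8 \pmod{16}$}, \\
8 & \text{if $n \equiv 0 \pmod{16}$}.
\end{cases} \]
\end{cor}

For small valencies we can name the graphs. The next result extends Theorem~\ref{seven} to valency~$9$, at the cost of one family of exceptions. Here $|x|$ is the order of~$x$ in~$\ZZ_n$.

\begin{thm} \label{val8}
The counterexamples of valency at most~$9$ are precisely the $8$-valent graphs
\[ \Cay\bigl(\ZZ_n, \{\pm a,\ \pm a + (n/2),\ \pm b,\ \pm c\}\bigr), \]
where $16 \mid n$, $\gcd(a,b,c,n) = 1$, $a$ is odd, $b$ is even, $|b|$ is divisible by~$8$, and
\[ \gcd\bigl(|a|,|c|\bigr) = \gcd\bigl(|b|,|c|\bigr) = 4 < |c| . \]
\end{thm}

The graphs in \cite[Example~3.10]{HMM1} are the members with $n = 3 \cdot 2^\ell$, $\ell$ even, and $(a,b,c) = (3, 6, n/12)$. Our proofs use neither Theorem~\ref{seven} nor a computer.

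The paper is arranged as follows. Section~\ref{PrelimSect} collects facts about Schur rings and generalized multipliers. Section~\ref{ConditionsSect} reduces instability to three conditions on~$S$, and Section~\ref{TypesSect} compares these with the Wilson types. Section~\ref{LowSect} proves Theorem~\ref{val8} and lists the nontrivially unstable circulant graphs of valency~$9$ (Theorem~\ref{val9}). Theorem~\ref{main} is proved in Section~\ref{Div8Sect} when $8 \mid n$, and in Section~\ref{NotDiv8Sect} for the other even orders.

\section{Preliminaries} \label{PrelimSect}

In view of~\cite{FH}, we make the following assumption.

\begin{assump}
The order $n = 2^e m$ is even, and $m$ is odd.
\end{assump}

\subsection{Basic definitions and notation}

\begin{notation}
Let $p$ be a prime divisor of~$n$.
\begin{enumerate}
\item We write $z = n/2$, and $\eta = n/4$ when $4 \mid n$.
\item For $k \mid n$, the subgroup of~$\ZZ_n$ of order~$k$ is~$C_k$.
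\item If $x$ lies in a finite abelian group, then $x_p$ is its component in the Sylow $p$-subgroup, and $x_{p'} = x - x_p$.
\item For $x \in \ZZ_n$, define $\ell_p(x)$ by $|x_p| = p^{\ell_p(x)}$. We call $\ell_2(x)$ the \emph{level} of~$x$, and let $\Lambda_k$ be the set of elements of level~$k$. Thus $\Lambda_0 = C_m$, and $\Lambda_e$ is the set of odd elements.
\item A set is \emph{$H$-periodic} if it is a union of cosets of the subgroup~$H$.
\item $R_p = \{ s \in S \mid s + C_p \not\subseteq S\}$.
\end{enumerate}
\end{notation}

Note that $X$ is twin-free if and only if every $R_p$ is nonempty. Adding~$z$ interchanges $\Lambda_0$ with~$\Lambda_1$ and preserves the other levels.

\begin{thm}[{\cite[Theorem~3.2(2) and Proposition~3.7]{HMM1}}] \label{sufficient}
The graph $X$ is unstable in each of the following situations.
\begin{enumerate}
\item \label{sufficient-HK}
There are subgroups $H$ and~$K$, with $|H| > 2$ and $|K|$ even, such that $(S \setminus K_o) + H \subseteq S \cup K_o$, where $K_o = K \setminus 2K$.
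\item \label{sufficient-iso}
$X \cong \Cay(\ZZ_n, S + z)$.
\end{enumerate}
\end{thm}

\subsection{Schur rings}

Let $G$ be a finite abelian group, and let $\Gamma$ be a group of permutations of~$G$ that contains the translations. The orbits of the stabilizer~$\Gamma_0$ are the \emph{basic sets}. A union of basic sets is a \emph{$\Gamma$-set}, and a \emph{$\Gamma$-subgroup} is a subgroup that is a $\Gamma$-set. We put $\rad Y = \{g \in G \mid Y + g = Y\}$.

\begin{lem}[Schur, see {\cite[Chapter~IV]{Wielandt}}] \label{Schur}
\leavevmode
\begin{enumerate}
\item \label{Schur-diff}
For $\gamma \in \Gamma$ and $x \in G$, the map $y \mapsto \gamma(x+y) - \gamma(x)$ belongs to~$\Gamma_0$. The block systems of~$\Gamma$ are the partitions into cosets of $\Gamma$-subgroups.
\item \label{Schur-ring}
The formal sums of the basic sets span a subring of the group ring~$\ZZ G$, called the Schur ring of\/~$\Gamma$. Hence, if $Y$ and~$Y'$ are $\Gamma$-sets, then so are $Y \pm Y'$, $\langle Y \rangle$ and $\rad Y$, and $|Y \cap (Y + x)|$ depends only on the basic set of~$x$.
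\item \label{Schur-mult}
If $Y$ is a basic set and $\gcd(u, |G|) = 1$, then $uY$ is a basic set.
\end{enumerate}
\end{lem}

The next theorem is the only deep result that we need. It goes back to Leung and Man~\cite{LeungMan}. Recall that a Schur ring is \emph{normal} if its automorphisms are affine maps of the underlying group, and has \emph{rank~$2$} if the nonzero elements form one basic set. The basic sets of a tensor product are the products of basic sets of the factors.

\begin{thm}[Evdokimov--Ponomarenko {\cite[Theorem~4.1]{EP1}}] \label{EP}
Every Schur ring over a finite cyclic group~$G$ satisfies one of the following.
\begin{enumerate}
\item There are subgroups $0 \neq H \subseteq H' \neq G$, both unions of basic sets, such that every basic set outside~$H'$ is $H$-periodic.
\item It is the tensor product of a normal Schur ring and Schur rings of rank~$2$.
\end{enumerate}
\end{thm}

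\begin{cor} \label{section}
Let $Y$ be a basic set of\/~$\Gamma$ such that $U = \langle Y \rangle$ is cyclic, and let $K = \rad Y$. There is a decomposition $U/K = U_0 \times U_1 \times \cdots \times U_r$ with the following properties.
\begin{enumerate}
\item \label{section-Y}
$Y/K = Y_0 \times \prod_{i \ge 1} (U_i \setminus \{0\})$, where $Y_0$ consists of generators of~$U_0$.
\item \label{section-act}
$\Gamma_0$ acts coordinatewise on $U/K$. It acts on~$U_0$ by group automorphisms, and is transitive on $U_i \setminus \{0\}$ for $i \ge 1$.
\item \label{section-norm}
If $G$ is cyclic, then every permutation~$\alpha$ of~$G$ that fixes~$0$ and normalizes~$\Gamma$ acts coordinatewise on $U/K$, and acts on~$U_0$ as a group automorphism.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem~\ref{EP} to the group induced on $U/K$ by the setwise stabilizer of~$U$. The basic set $Y/K$ generates $U/K$ and has trivial radical, so the first alternative is impossible. The second gives (\ref{section-Y}) and~(\ref{section-act}), with $U_0$ carrying the normal factor.

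In~(\ref{section-norm}), $\alpha$ permutes the block systems of~$\Gamma$. Since $G$ is cyclic, each system is determined by its block size, so $\alpha$ preserves all of them. Hence $\alpha$ acts coordinatewise on $U/K$, and it normalizes the group of affine maps induced on~$U_0$. It therefore conjugates translation by a generator of~$U_0$ to a $|U_0|$-cycle of the form $x \mapsto kx + b$, where $kY_0 = Y_0$. This map is a full cycle on every quotient of~$U_0$. So $k \equiv 1$ modulo each prime divisor of~$|U_0|$, and modulo~$4$ if $4$ divides~$|U_0|$.

If $k \not\equiv 1 \pmod{|U_0|}$, it follows that some power of~$k$ is congruent to $1 + |U_0|/p$, for a prime~$p$ whose square divides~$|U_0|$. As $Y_0$ consists of generators, $\rad Y_0$ then contains the subgroup of order~$p$, which is false. So $k = 1$ on~$U_0$. Thus $\alpha$ normalizes the translations of~$U_0$ and fixes~$0$, as required.
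\end{proof}

\subsection{Generalized multipliers}

The following definition and lemma are adapted from Muzychuk's solution of the isomorphism problem for circulant graphs~\cite{Muzychuk}.

\begin{defn}
For each prime power $p^k$ that exactly divides~$n$, choose units $f_{p,1}, \ldots, f_{p,k}$ modulo~$p^k$. The corresponding \emph{generalized multiplier} is the permutation~$f$ of~$\ZZ_n$ that multiplies each nonzero component~$x_p$ of~$x$ by $f_{p,\ell_p(x)}$. Put
\[ J_{p,j} = (f_{p,j+1} - f_{p,j}) \, C_{p^j} \qquad (1 \le j < k). \]
We say that $f$ is \emph{compatible} with~$S$ if $s + J_{p,j} \subseteq S$ whenever $s \in S$ and $\ell_p(s) > j$.
\end{defn}

A generalized multiplier preserves orders of elements, and satisfies $f(-x) = -f(x)$ and $f(x + z) = f(x) + z$. Multiplication by a unit of~$\ZZ_n$ is a generalized multiplier that is compatible with every set.

\begin{lem}[cf.\ \cite{Muzychuk}] \label{iso}
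If $f$ is compatible with~$S$, then $X \cong \Cay(\ZZ_n, fS)$.
\end{lem}

\begin{proof}
In the Sylow $p$-subgroup, choose $g_j$ of order~$p^j$ with $p g_{j+1} = g_j$, and define
\[ \varphi_p \Bigl( \sum_j x_j g_j \Bigr) = \sum_j f_{p,j} \, x_j g_j \qquad (0 \le x_j < p). \]
Adding $g_r$ to the argument changes the value by $f_{p,r} g_r$, together with a term $(f_{p,j} - f_{p,j+1}) g_j \in J_{p,j}$ for each carry into a position $j < r$. So the product~$\varphi$ of the maps~$\varphi_p$ satisfies
\[ \varphi(x + s) - \varphi(x) \in f(s) + J(s) = f\bigl(s + J(s)\bigr), \quad \text{where } J(s) = \sum_p \sum_{j < \ell_p(s)} J_{p,j}, \]
for all $x, s \in \ZZ_n$. Every element of $s + J(s)$ has order~$|s|$, so $\varphi$ is a bijection. By compatibility, it maps the edges of~$X$ into those of $\Cay(\ZZ_n, fS)$, and hence onto them.
\end{proof}

\section{Some conditions that follow from instability} \label{ConditionsSect}

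This section supplies the tool on which the later sections depend.

\begin{thm} \label{criterion}
A connected, nonbipartite, twin-free circulant graph~$X$ is unstable if and only if one of the following holds.
\begin{enumerate}
\item[(P)] $R_p \subseteq \Lambda_k$ for some prime $p \mid n$ and some $k \ge 1$, where $k \ge 2$ if $p = 2$.
\item[(Q)] $4 \mid n$ and $(S \setminus \Lambda_1) + C_4 \subseteq S \cup \Lambda_1$.
\item[(M)] $fS = S + z$ for some generalized multiplier~$f$ compatible with~$S$.
\end{enumerate}
\end{thm}

\begin{rem} \label{easy}
All three are instances of known sufficient conditions. For a twin-free graph, (P) implies (C.3$'$) with $H = C_p$. Indeed, $K = \langle R_p \rangle$ has Sylow $2$-subgroup~$C_{2^k}$, so $R_p \cap 2K = \emptyset$, and $C_p \subseteq K$ implies $C_p \subseteq 2K$. Condition~(Q) is Theorem~\ref{sufficient}(\ref{sufficient-HK}) with $H = C_4$ and $K = C_{2m}$. For~(M), use Lemma~\ref{iso} and Theorem~\ref{sufficient}(\ref{sufficient-iso}).
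\end{rem}

For the converse we study the Schur ring of $\Aut BX$, as Hujdurovi\'c and Kov\'acs~\cite{HK} did for $n \equiv 2 \pmod 4$. When $m$ is a prime power, they showed that instability in such an order implies either~(C.1) or $X \cong \Cay(\ZZ_n, S+z)$. Bychawski~\cite{Bychawski} conjectured this for all odd~$m$.

\begin{assump}
In the rest of this section, $X$ is nontrivially unstable and does not satisfy~(P). We let $G = \ZZ_n \times \ZZ_2$ and $\Gamma = \Aut BX$.
\end{assump}

Identify $\ZZ_n$ with $\ZZ_n \times \{0\}$, write $\tilde x = (x,1)$, and put $\ell_p(\tilde x) = \ell_p(x)$. The set $\widetilde S$ is a $\Gamma$-set. Since $BX$ is connected, $\ZZ_n$ is a $\Gamma$-subgroup. If $\Gamma_0$ fixed~$\tilde 0$, then $\Gamma$ would commute with translation by~$\tilde 0$, and $X$ would be stable. Hence
\begin{equation} \label{moved}
\text{$\{\tilde 0\}$ is not a basic set.}
\end{equation}

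Call an element~$y$ of a basic set~$Y$ \emph{$p$-exposed} if $y + C_p \not\subseteq Y$, and let
\[ Y^{[p]} = \{\, py \mid \text{$y \in Y$ is $p$-exposed} \,\} . \]
This is the support, modulo~$p$, of the $p$th power of the formal sum of~$Y$. (For $p = 2$, recall that $Y$ lies in one coset of~$\ZZ_n$.) So $Y^{[p]}$ is a $\Gamma$-set, as Schur observed.

\begin{lem} \label{exposed}
Let $y$ be a $p$-exposed element of a basic set~$Y$, with $k = \ell_p(y) \ge 2$.
\begin{enumerate}
\item \label{exposed-level}
Every $p$-exposed element $y'$ of~$Y$ has $\ell_p(y') = k$.
\item \label{exposed-down}
If $p$ is odd or $k \ge 4$, then $py$ is $p$-exposed.
\end{enumerate}
\end{lem}

\begin{proof}
The multipliers in this proof are chosen to act trivially on $p'$-components.

(\ref{exposed-level}) Multiplication by $1 + p^{k-1}$ fixes every element with $\ell_p < k$, and the orbit of~$y$ under its powers is $y + C_p$. By Lemma~\ref{Schur}(\ref{Schur-mult}), $Y$ therefore has no element with $\ell_p < k$. Now interchange $y$ and~$y'$.

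(\ref{exposed-down}) Otherwise $py + C_p \subseteq Y^{[p]}$. Every element of $Y^{[p]}$ has $\ell_p = k-1$, so $k \ge 3$. Moreover, some $y' \in Y$ differs from~$y$ by an element of order~$p^2$. Then $y' = uy$ for a multiplier $u = 1 + cp^{k-2}$ with $p \nmid c$, so $uY = Y$. Our hypothesis gives $u^p \equiv 1 + cp^{k-1} \pmod{p^k}$. Hence $y + C_p \subseteq Y$, a contradiction.
\end{proof}

\begin{lem} \label{twogroup}
There is a nontrivial $2$-subgroup $V$ of\/~$\ZZ_n$ such that $V$ and $D = V \times \ZZ_2$ are $\Gamma$-subgroups.
\end{lem}

\begin{proof}
Let $p$ be an odd prime divisor of~$n$, and let $E_p$ be the largest $\Gamma$-subgroup of order prime to~$p$. We claim that $y_{p'} \in E_p$ for every $p$-exposed~$y$. If $\ell_p(y) \le 1$ and $Y$ is the basic set of~$y$, then $\langle Y^{[p]} \rangle$ has order prime to~$p$ by Lemma~\ref{exposed}(\ref{exposed-level}), so $py \in E_p$. The general case follows by induction from Lemma~\ref{exposed}(\ref{exposed-down}).

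If $r \in R_p$, then $\tilde r$ is $p$-exposed, so $(r_2, 1) \in E_p$. Since (P) fails, $R_p$ contains either an element of level~$0$ or elements $r, r'$ with $\ell_2(r) < \ell_2(r')$. In the latter case, $r_2$ is an even multiple of~$r'_2$. In both cases we get $\tilde 0 \in E_p$.

Let $D$ be the intersection of the groups~$E_p$, with $D = G$ if $m = 1$. It is a $2$-group containing~$\tilde 0$, and $V = D \cap \ZZ_n$ is nontrivial by~\eqref{moved}.
\end{proof}

\begin{lem} \label{zmoved}
If $\{z\}$ is not a basic set, then \textup{(Q)} holds.
\end{lem}

\begin{proof}
Intersecting with~$V$, we see that
\begin{equation} \label{no2mod4}
\text{no $\Gamma$-subgroup of $\ZZ_n$ has order congruent to $2$ modulo $4$.}
\end{equation}
Let $H$ be the smallest nontrivial $\Gamma$-subgroup of~$V$, so $C_4 \subseteq H$. The basic set of~$z$ generates~$H$ and has trivial radical. Since $H$ is a cyclic $2$-group and $\Gamma_0$ moves~$z$, Corollary~\ref{section} shows that this basic set is $H \setminus \{0\}$.

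We claim that every $2$-exposed element of~$G$ has level at most~$1$. If not, then by Lemma~\ref{exposed}(\ref{exposed-down}) some basic set~$Y$ has a $2$-exposed element of level $k \in \{2,3\}$. Then $Z = Y^{[2]}$ is a nonempty $\Gamma$-set in~$\Lambda_{k-1}$. So $\langle Z \rangle$ (if $k = 2$) or $\langle Z + Z \rangle$ (if $k = 3$) violates~\eqref{no2mod4}.

Now let $Y$ be a basic set in~$\widetilde S$. It suffices to show that
\begin{equation} \label{QforY}
(Y \setminus \widetilde\Lambda_1) + H \subseteq Y \cup \widetilde\Lambda_1 .
\end{equation}
If $Y$ has no $2$-exposed element, then $z \in \rad Y$, so $H \subseteq \rad Y$ and we are done. Assume it has one. By transitivity, $Y$ has the same number~$\lambda$ of elements in each of the $t$ cosets of~$H$ that it meets. By the claim, each coset contains at most one $2$-exposed element of~$Y$, and the other elements come in pairs $\{y, y+z\}$. So $\lambda$ is odd, and each of the $t$ cosets contains exactly one $2$-exposed element of~$Y$. Lemma~\ref{Schur}(\ref{Schur-ring}) now gives
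\[ t\lambda(\lambda - 1) = \sum_{0 \neq x \in H} |Y \cap (Y + x)| = (|H| - 1)\,|Y \cap (Y+z)| = (|H| - 1)\, t(\lambda - 1) . \]
Thus $\lambda = 1$ or $\lambda = |H| - 1$. Accordingly, let $Y^*$ be $Y$ or $(Y + H) \setminus Y$. This is a $\Gamma$-set whose elements have level at most~$1$. They all have the same level, by~\eqref{no2mod4} applied to $\langle Y^* - Y^* \rangle$. If the level is~$0$, then $\langle Y^* \rangle \cap D = \langle \tilde 0 \rangle$, contrary to~\eqref{moved}. So $Y^* \subseteq \widetilde\Lambda_1$, which proves~\eqref{QforY}.
\end{proof}

If $\{z\}$ is a basic set, then $\Gamma$ commutes with translation by~$z$, so $\widetilde R_2 = \widetilde S \setminus (\widetilde S + z)$ is a $\Gamma$-set.

\begin{lem} \label{zfixed}
If $\{z\}$ is a basic set, then so is $\{\tilde 0, \tilde z\}$.
\end{lem}

\begin{proof}
By~\eqref{moved}, it suffices to show $\gamma(\tilde 0) \in \{\tilde 0, \tilde z\}$ for each $\gamma \in \Gamma_0$. All elements of~$\widetilde R_2$ are $2$-exposed. By Lemma~\ref{exposed}(\ref{exposed-level}), each basic set $Y \subseteq \widetilde R_2$ therefore lies either in a single level $k \ge 2$, or in levels $0$ and~$1$. In the latter case $\langle Y, z \rangle \cap D = C_2 \times \ZZ_2$ is a $\Gamma$-subgroup, and we are done.

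Since (P) fails, we may thus assume that $\widetilde R_2$ contains basic sets $Y$ and~$Y'$ of levels $2 \le k < k'$. The group $\langle Y \rangle$ is cyclic, with involution~$z$, and $\rad Y$ has odd order. In Corollary~\ref{section}, the factor of even order has at least four elements, and $\Gamma_0$ fixes its involution. So this factor is~$U_0$. Hence each element of~$\Gamma_0$ multiplies the $2$-components of all elements of $\langle Y \rangle$ by one odd integer. The same holds for~$\langle Y' \rangle$.

Let $g$ generate~$C_{2^k}$. Then $\tilde g \in \langle Y \rangle$, $g \in \langle Y' \rangle$ and $2 \tilde g = 2g$. Put $\gamma'(x) = \gamma(\tilde g + x) - \gamma(\tilde g)$. Let $\mu$ be the integer attached to~$\gamma$ on~$\langle Y \rangle$, and let $\nu$ be the one attached to~$\gamma'$ on~$\langle Y' \rangle$. Taking $2$-components in $\gamma'(2g) = \gamma(3 \tilde g) - \gamma(\tilde g)$ gives $2\nu g = 2\mu g$. The element $\gamma(\tilde 0) = \gamma(\tilde g) + \gamma'(-g)$ lies in~$D$, so it equals its $2$-component $\bigl( (\mu - \nu) g, 1 \bigr)$. This is $\tilde 0$ or~$\tilde z$.
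\end{proof}

The next lemma completes the proof of Theorem~\ref{criterion}. The splitting of~$S$ into $R_2$ and its complement is taken from~\cite{Bychawski}, and the use of matching multipliers on sections follows~\cite{EP2}.

\begin{lem}
If $\{z\}$ is a basic set, then \textup{(M)} holds.
\end{lem}

\begin{proof}
Let $R = R_2$ and $L = \langle R, z \rangle$. Write each $\gamma \in \Gamma$ that preserves~$\ZZ_n$ as a pair $(\alpha, \beta)$, where $\gamma(x,0) = (\alpha(x), 0)$ and $\gamma(x,1) = (\beta(x), 1)$. By Lemmas~\ref{Schur}(\ref{Schur-diff}) and~\ref{zfixed}, the function $\delta = \beta - \alpha$ takes values in $\{0,z\}$. Also $\delta(x + z) = \delta(x)$. For $r \in R$, both $\beta(x+r) - \alpha(x)$ and $\alpha(x+r) - \beta(x)$ lie in~$R$. They differ by $\delta(x+r) + \delta(x)$, and $R \cap (R + z) = \emptyset$. So $\delta$ is constant on~$L$. Furthermore, $\alpha(L) = L$ whenever $\alpha(0) = 0$.

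Let $\Gamma'$ be the group of all first coordinates~$\alpha$. On the pairs with $\alpha(L) = L$, the value of~$\delta$ on~$L$ is a homomorphism to~$C_2$. Let $\Delta$ consist of the restrictions $\alpha|_L$ of the pairs in its kernel. The groups $\Gamma'$ and~$\Delta$ contain the translations of $\ZZ_n$ and~$L$, respectively. The set $S \setminus R$ is $C_2$-periodic, so it is a $\Gamma'$-set, and $R$ is a $\Delta$-set. Let $\mathcal Y$ be the partition of~$S$ into the basic sets of~$\Gamma'$ in $S \setminus R$ and the basic sets of~$\Delta$ in~$R$.

Now fix a pair with $\alpha(0) = 0$ and $\beta(0) = z$. Then $\alpha(R) = R + z$ and $\alpha(S \setminus R) = S \setminus R$, so $\alpha(S) = S + z$. Since $\alpha \in \Gamma'$ and $\alpha|_L$ normalizes~$\Delta$, Corollary~\ref{section} applies to~$\alpha$ and each $Y \in \mathcal Y$. In its notation, write $U_Y = U$, and let $N_Y$ be the preimage of $U_1 \times \cdots \times U_r$. We obtain an integer~$\mu_Y$, prime to $n_Y = |U_Y/N_Y|$, such that:
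\begin{enumerate}
\item[(i)] $\alpha(x) \in \mu_Y x + N_Y$ for all $x \in U_Y$;
\item[(ii)] if $u \in \ZZ_n^\times$ and $u \equiv 1 \pmod{n_Y}$, then $uY = Y$;
\item[(iii)] if $u \in \ZZ_n^\times$ and $u \equiv \mu_Y \pmod{n_Y}$, then $uY = \alpha(Y)$.
\end{enumerate}

Fix a prime $p \mid n$. Let the Sylow $p$-subgroups of $N_Y$ and~$U_Y$ have orders $p^{l(Y)}$ and~$p^{t(Y)}$. By~(i), we have $(\mu_Y - \mu_{Y'})(U_Y \cap U_{Y'}) \subseteq N_Y + N_{Y'}$. Therefore
\[ \mu_Y \equiv \mu_{Y'} \pmod{p^{j - l(Y)}} \quad \text{if } l(Y') \le l(Y) < j \le \min\bigl(t(Y), t(Y')\bigr). \]
Among the sets $Y'$ with $l(Y') < j \le t(Y')$, choose one with $l(Y')$ minimal, and put $f_{p,j} = \mu_{Y'}$. If there is no such set, put $f_{p,j} = 1$. This defines a generalized multiplier~$f$ with
\begin{equation} \label{match}
f_{p,j} \equiv \mu_Y \pmod{p^{j - l(Y)}} \quad \text{whenever } l(Y) < j \le t(Y).
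\end{equation}

Let $s \in Y \in \mathcal Y$. Since $s$ generates $U_Y/N_Y$, we have $\ell_p(s) = t(Y)$ for each prime $p \mid n_Y$. By~\eqref{match}, $f(s) = us$ for a unit $u \equiv \mu_Y \pmod{n_Y}$. So $f(s) \in \alpha(Y)$ by~(iii). Hence $fS = S + z$.

It remains to show $s + J_{p,j} \subseteq Y$ for $1 \le j < \ell_p(s)$. If $p \nmid n_Y$, then every element of $s + C_{p^j}$ has the form $us$ with $u$ as in~(ii). If $p \mid n_Y$, then $C_{p^{l(Y)}} \subseteq \rad Y$, because the factors~$U_i$ have coprime orders. Also $J_{p,j} \subseteq C_{p^{l(Y)}}$: this is trivial if $j \le l(Y)$, and follows from~\eqref{match} otherwise.
\end{proof}

\section{Some conditions that rule out a Wilson type} \label{TypesSect}

Condition~(Q) says precisely that
\begin{equation} \label{Qform}
S = W \cup \bigl(A + \{0, \pm\eta\}\bigr) \cup (B + z),
\end{equation}
where $A$ and~$B$ are symmetric subsets of~$C_m$, $0 \notin A$, and $W$ is a symmetric $C_4$-periodic set of elements of level at least~$3$. In this case $|S| = |W| + 3|A| + |B|$.

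\begin{defn}
We call $S$ \emph{spread} if, for every prime $p \mid n$, the set $R_p$ meets~$\Lambda_0$ or meets two different levels. We call $S$ \emph{exceptional} if it satisfies~(M) but not~(C.4), and $R_2$ is not contained in any $\Lambda_k$ with $k \ge 2$. (An exceptional set need not generate~$\ZZ_n$.)
\end{defn}

\begin{prop} \label{types}
\leavevmode
\begin{enumerate}
\item \label{types-nec}
If $X$ is a counterexample, then either $S$ is exceptional, or $e \ge 3$ and \eqref{Qform} holds with $W \cap \Lambda_e \neq \emptyset$ and $A \not\subseteq B$. In the second case $|S| \ge 10$.
\item \label{types-suff}
Assume $S$ is spread and generates~$\ZZ_n$. If $S$ is exceptional, or if $e \ge 3$ and \textup{(Q)} holds, then $X$ is a counterexample.
\end{enumerate}
\end{prop}

\begin{proof}
(\ref{types-nec}) By Remark~\ref{easy}, (P) fails. So, by Theorem~\ref{criterion}, $S$ is exceptional or satisfies~(Q). Assume the latter. If $e = 2$, then (C.2$'$) holds with $h = \eta$. If $A \subseteq B$, then (C.3$'$) holds with $H = C_4$, since the corresponding set~$R$ is a nonempty subset of~$\Lambda_1$. So $e \ge 3$ and $A \not\subseteq B$. As $X$ is connected, $W$ contains an odd element. Thus $|W| \ge 4$ and $|A| \ge 2$.

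(\ref{types-suff}) Since $S$ is spread, no $R_p$ is empty or contained in~$\Lambda_e$. So $X$ is twin-free and nonbipartite, and (C.1) fails. By Remark~\ref{easy}, $X$ is nontrivially unstable. In (C.3$'$), the set~$R$ lies in one positive level and contains~$R_p$ for each prime~$p$ dividing~$|H|$. So (C.3$'$) fails too.

Suppose (C.2$'$) holds, and let $s \in S$ with $s \not\equiv 2 \pmod 4$. Then $S$ contains an odd element of $s + \langle h \rangle$. Hence it contains all the odd elements of this coset, and then all its elements that are divisible by~$4$. If $4h \neq 0$, this gives $R_p \subseteq \Lambda_{e-1}$ for any prime~$p$ dividing~$|4h|$, which is impossible. So $4h = 0$. We conclude that (C.2$'$) implies both $e = 2$ and~(Q).

Since (C.4) implies~(M), it now suffices to show that (Q) and~(M) cannot both hold. If they do, then comparing $fS$ with $S + z$ in levels $0$ and~$2$ gives $fA = B$ and $fA = A$. So $A = B$, and $X$ is not twin-free.
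\end{proof}

We say that $f$ \emph{jumps} at the prime~$q$ if $J_{q,j} \neq 0$ and $\ell_q(s) > j$ for some~$j$ and some $s \in S$. If $f$ does not jump at~$q$, then it multiplies the $q$-components of all elements of~$S$ by one integer.

\begin{lem} \label{exc}
Let $S$ be exceptional, let $f$ be as in~\textup{(M)}, and let $R = R_2$.
\begin{enumerate}
\item \label{exc-comp}
We have $z \notin S$, so $|S|$ is even. The set $S^c = \ZZ_n \setminus (S \cup \{0,z\})$ is also exceptional.
\item \label{exc-levels}
We have $fR = R + z$, $|S \cap \Lambda_0| = |S \cap \Lambda_1|$ and $|R \cap \Lambda_0| = |R \cap \Lambda_1|$. The set $R$ meets at least two levels, and $|R| \ge 4$.
\item \label{exc-jump}
The map $f$ jumps at some prime. If it jumps at~$q$, then $q^2 \mid n$, with $8 \mid n$ if $q = 2$, and $S$ contains a set $\pm s + C_q$ of\/ $2q$ elements of the same order.
\item \label{exc-reduced}
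We may choose $f$ so that, for odd~$p$, every $f_{p,j}$ has $2$-power order. Then, for odd~$p$, $f_{p,j} \neq f_{p,j+1}$ implies $J_{p,j} = C_{p^j}$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{exc-comp}) We have $0 \notin fS = S + z$. The map~$f$ is compatible with~$S^c$, and $fS^c = S^c + z$. Condition~(C.4) holds for~$S^c$ only if it holds for~$S$. Finally, passing to~$S^c$ replaces $R$ with $R + z$.

(\ref{exc-levels}) The equalities hold because $f$ preserves levels and commutes with adding~$z$. They show that $R$ cannot lie in $\Lambda_0$ alone or $\Lambda_1$ alone. Each $R \cap \Lambda_k$ has even size, since $0, z \notin R$.

(\ref{exc-jump}) Without a jump, (C.4) would hold. Take $s$ and~$j$ as in the definition of a jump. Then $s + C_q \subseteq S$ and $\ell_q(s) \ge 2$. If $q = 2$, then $\ell_2(s) \ge 3$, because $J_{2,1} = 0$. In either case $2s \notin C_q$.

(\ref{exc-reduced}) Since $f^2 S = S$, every odd power of~$f$ maps $S$ to $S + z$. Taking powers can only shrink the groups~$J_{p,j}$, so a suitable odd power will do. Distinct units of $2$-power order remain distinct modulo an odd prime~$p$.
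\end{proof}

\section{Unstable circulants of valency at most $9$} \label{LowSect}

\begin{lem} \label{atleast8}
Every exceptional set~$S$ has at least $8$ elements. If $|S| = 8$ and $f$ jumps at an odd prime, then \textup{(P)} holds.
\end{lem}

\begin{proof}
We use Lemma~\ref{exc}. If $f$ jumps at~$2$, then $S \setminus R_2$ and $R_2$ each have at least $4$ elements. If $f$ jumps at an odd prime~$q$, then $S$ has $2q$ elements in one level and at least two in another. So $|S| \ge 8$, and equality forces $S = (\pm s + C_3) \cup \{\pm b\}$, with $s$ and~$b$ in different levels. Both levels are at least~$2$, since $|S \cap \Lambda_0| = |S \cap \Lambda_1|$. Hence $R_3 = \{\pm b\}$ satisfies~(P).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{val8}]
($\Leftarrow$) The elements $a$, $b$ and~$c$ have levels $e$, $k$ and~$2$, where $3 \le k < e$. Define
\begin{equation} \label{f8}
f_{2,j} = \begin{cases} 1 + 2^{k-1} & \text{if $j \le k$}, \\ 1 & \text{if $j > k$}, \end{cases}
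\qquad
f_{p,j} = \begin{cases} -1 & \text{if $p$ divides $|c|$}, \\ 1 & \text{otherwise} \end{cases}
\quad \text{($p$ odd)}.
\end{equation}
The only nontrivial $J_{p,j}$ is $J_{2,k} = C_2$, so $f$ is compatible with~$S$. Also $f(a) = a$, $f(b) = b + z$ and $f(c) = -c + z$, so $fS = S + z$. Every $R_p$ contains $b$ and~$c$, so $S$ is spread.

If $uS = S + z$ for a unit~$u$, then $ua \in \pm a + C_2$, so $u \equiv \pm 1 \pmod{2^{e-1}}$ and $ub_2 = \pm b_2$. But $ub = \pm b + z$, which is then impossible because $|b_2| \ge 8$. So $S$ is exceptional, and Proposition~\ref{types}(\ref{types-suff}) applies.

\medskip

($\Rightarrow$) By Proposition~\ref{types}(\ref{types-nec}), $S$ is exceptional. By Lemmas~\ref{exc} and~\ref{atleast8}, $|S| = 8$ and $f$ jumps at~$2$ but at no odd prime. Hence
\[ S = \{\pm a, \pm a + z, \pm b, \pm c\}, \qquad R_2 = \{\pm b, \pm c\}, \]
where $J_{2,j} \neq 0$ for some $j < \ell_2(a)$. Also, $f$ multiplies $a_{2'}$, $b_{2'}$ and~$c_{2'}$ by one integer~$\nu$. By compatibility, $b$ and~$c$ have level at most~$j$. So they are even, and $a$ is odd because $X$ is connected.

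If the levels of $b$ and~$c$ were $0$ and~$1$, then $f$ would agree on~$S$ with a unit of~$\ZZ_n$. By Lemma~\ref{exc}(\ref{exc-levels}), we may therefore assume
\[ 2 \le \ell_2(c) < \ell_2(b) = k < e . \]
In particular $e \ge 4$. Since $b \in R_2$, we have $J_{2,i} = 0$ for $i < k$, so $f$ multiplies both $b_2$ and~$c_2$ by $\mu = f_{2,k}$. Since $2a \notin C_4$, we have $a + C_4 \not\subseteq S$, so $J_{2,i} \subseteq C_2$ for all~$i$. This implies $f_{2,e} \equiv \mu \pmod{2^{k-1}}$.

The map~$f$ preserves $S \setminus R_2$. Replacing it by~$-f$ if necessary, we may assume $f(a) \in a + C_2$. Then $\nu$ fixes~$a_{2'}$, and $\mu \equiv f_{2,e} \equiv 1 \pmod{2^{k-1}}$. So $\mu c_2 = c_2$ and $\mu b_2 \in b_2 + C_2$. On the other hand, $f(b) \in \{\pm b + z\}$ and $f(c) \in \{\pm c + z\}$. Comparing $2$-components, we find
\[ f(b) = b + z, \qquad f(c) = -c + z, \qquad |c_2| = 4 . \]
Thus $\nu$ fixes $a_{2'}$ and~$b_{2'}$ and negates~$c_{2'}$. So no odd prime divisor of~$|c|$ divides $|a|$ or~$|b|$. Finally, $|c| \neq 4$ because $c + z \notin S$.
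\end{proof}

The next result continues the lists given in~\cite{HMM2} for valencies $5$ and~$7$.

\begin{thm} \label{val9}
A connected, nonbipartite, twin-free circulant graph of valency~$9$ is unstable if and only if $S$ is one of the following sets, where $|b| \equiv |c| \equiv 2 \pmod 4$.
\begin{enumerate}
\item \label{val9-1}
$(z + C_p) \cup T$, where $p \in \{3,5,7\}$, $4p \mid n$, and $T$ consists of\/ $9 - p$ odd elements. This has Wilson type~\textup{(C.1)}.
\item \label{val9-2}
$(\pm s + C_3) \cup \{\pm b, z\}$, where $3 \mid n$. This has Wilson type~\textup{(C.3$'$)}.
\item \label{val9-3}
$\{\pm s, \pm (s + \eta), \pm (s - \eta), \pm b, z\}$, where $e = 2$ and $|s|$ is odd. This has Wilson type~\textup{(C.2$'$)}.
\item \label{val9-4}
$\{\pm n/8, \pm 3n/8, \pm b, \pm c, z\}$, where $e = 3$. This has Wilson type~\textup{(C.3$'$)}.
\item \label{val9-5}
$(\pm s + C_4) \cup \{z\}$, where $e \ge 3$ and $s$ is odd. This has Wilson type~\textup{(C.3$'$)}.
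\end{enumerate}
\end{thm}

\begin{proof}
($\Leftarrow$) Take $h = n/p$ in~(\ref{val9-1}), $H = C_3$ in~(\ref{val9-2}), $h = \eta$ in~(\ref{val9-3}), and $H = C_4$ in (\ref{val9-4}) and~(\ref{val9-5}).

\medskip

($\Rightarrow$) Since $|S|$ is odd, we have $z \in S$, so $z \in R_2$. This rules out~(M), and also (P) with $p = 2$. Note that, for odd~$p$, the only symmetric cosets of~$C_p$ are $C_p$ and $z + C_p$.

\Case{1}{Assume \textup{(P)} holds with $k = 1$.}
The set $S \setminus \Lambda_1$ is $C_p$-periodic, and it is nonempty because $X$ is connected and nonbipartite. Its size is a multiple of~$2p$, so $p = 3$ and we have~(\ref{val9-2}).

\Case{2}{Assume \textup{(P)} holds with $k \ge 2$.}
Then $z + C_p \subseteq S$ and $|R_p| \ge 2$. A second coset of~$C_p$ in~$S$ would give $|S| \ge 3p + 2 > 9$. So $S = (z + C_p) \cup R_p$. Connectedness gives $k = e$, and we have~(\ref{val9-1}).

\Case{3}{Assume \textup{(Q)} holds.}
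Then $|W| + 3|A| + |B| = 9$. If $e = 2$, then $W$ is empty and $A$ is not, which gives~(\ref{val9-3}). If $e \ge 3$, then $W$ contains an odd element, so $|W| \in \{4, 8\}$ and $A$ is empty. The elements of order~$8$ form the only symmetric coset of~$C_4$ other than~$C_4$ itself. So we have (\ref{val9-4}) or~(\ref{val9-5}).
\end{proof}

\section{Unstable circulants of order divisible by $8$} \label{Div8Sect}

In this section $e \ge 3$, and $w$ is a generator of~$C_m$.

\begin{prop} \label{Qval}
Let $d_0 = 10$ if $e = 3$, and $d_0 = 14$ if $e \ge 4$. There is a counterexample of order~$n$ and valency~$d$ that satisfies~\textup{(Q)} if and only if $d_0 \le d \le n - 5$ and either $m \ge 5$, or $m = 3$ and $d \equiv 2$ or $3 \pmod 4$.
\end{prop}

\begin{proof}
There are $n - 4m$ elements of level at least~$3$. Exactly one of their $C_4$-cosets is symmetric, and it has level~$3$. So the possible sizes of a set~$W$ in~\eqref{Qform} that meets~$\Lambda_e$ are the multiples of~$4$ from $d_0 - 6$ to $n - 4m$.

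($\Rightarrow$) As in the proof of Proposition~\ref{types}(\ref{types-nec}), $W$ meets~$\Lambda_e$ and $A \not\subseteq B$. So $2 \le |A| \le m - 1$ and $|B| \le m - 2$. Thus $m \ge 3$ and
\[ d_0 \le d \le (n - 4m) + 3(m-1) + (m-2) = n - 5 . \]
If $m = 3$, then $d$ is $|W| + 6$ or $|W| + 7$.

($\Leftarrow$) Let $W$ meet~$\Lambda_e$, let $A$ be $\{\pm w\}$ or $C_m \setminus \{0\}$, and let $B$ be any symmetric subset of $C_m \setminus \{\pm w\}$. Then $S$ generates~$\ZZ_n$. It is spread, because $w \in R_2$ and $|S \cap \Lambda_0| = |A|$ is prime to~$m$. So $X$ is a counterexample.

The size of~$B$ can be any integer from $0$ to $m - 2$. This gives the required valencies when $m = 3$. When $m \ge 5$, the two choices of~$A$ give all integers in the intervals $[d_0, \, n - 3m + 4]$ and $[d_0 + 3m - 9, \, n - 5]$. These overlap because $n \ge 8m$.
\end{proof}

\begin{prop} \label{Mval}
If $e \ge 4$ and $m \ge 3$, then $\Val(n)$ contains every even number from $8$ to $n - 10$.
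\end{prop}

\begin{proof}
Let $g$ generate~$C_{2^e}$. Start with the set in Theorem~\ref{val8} for $(a,b,c) = (g, 2g, \eta + w)$, and let $f$ be given by~\eqref{f8}. Let $E$ be the group of order~$8$ generated by adding~$z$, negating the $2$-component, and negating the $2'$-component. Then $f$ preserves every $E$-orbit.

The orbits of $0$, $g$, $g + \eta$, $2g$ and $\eta + w$ are distinct, and contain $18$ elements in all. The other orbits have size $2$, $4$ or~$8$. They include the orbits of $\eta$ and~$w$, of sizes $2$ and~$4$. So a union of other orbits can have any even size from $0$ to $n - 18$. Form $S$ by adding such a union to the starting set.

We still have~(M), and $R_2 = \{\pm b, \pm c\}$. Let $p$ be odd and $k \in \{2, e-1\}$. If $S \cap \Lambda_k$ were $C_p$-periodic, then the two-element set $R_2 \cap \Lambda_k$ would be too. So $R_p$ meets both levels, and $S$ is spread.

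If $uS = S + z$ for a unit~$u$, then $uR_2 = R_2 + z$, so $2ug = \pm 2g + z$. Hence $ug$ lies in the orbit of $g + \eta$. That orbit is disjoint from $S + z$, a contradiction. So Proposition~\ref{types}(\ref{types-suff}) applies.
\end{proof}

\begin{lem} \label{noexc}
There is no exceptional set if $m = 1$ or $n = 24$.
\end{lem}

\begin{proof}
Suppose $S$ is exceptional, and let $R = R_2$. Recall that $fR = R + z$ is disjoint from~$R$.

Let $m = 1$. Then $R$ has no element of~$C_4$, so it meets levels $3 \le k < k'$. By compatibility, $f$ acts on~$C_{2^{k'}}$ as multiplication by one integer~$\mu$, and $\mu^2$ preserves $R \cap \Lambda_{k'}$. If $\mu^2 \not\equiv 1 \pmod{2^{k'}}$, then some power of~$\mu^2$ is congruent to $1 + 2^{k'-1}$. This power adds~$z$ to each element of~$\Lambda_{k'}$, which is impossible. So $\mu \equiv \pm 1 \pmod{2^{k'-1}}$, and $f$ preserves $R \cap \Lambda_k$, a contradiction.

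Let $n = 24$. Then $f$ preserves every symmetric subset of $\Lambda_0 = C_3$, so $R$ misses $\Lambda_0$ and~$\Lambda_1$. Hence $R$ meets~$\Lambda_3$, so $f$ does not jump at~$2$. It cannot jump at~$3$, so Lemma~\ref{exc}(\ref{exc-jump}) is contradicted.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main} for $e \ge 3$]
A counterexample is either covered by Proposition~\ref{Qval} or has an exceptional connection set. This settles $m = 1$ and $n = 24$, by Lemma~\ref{noexc}.

Applying Lemma~\ref{atleast8} to $S$ and~$S^c$ shows that an exceptional set has even size between $8$ and $n - 10$. If $e = 3$, then valency~$8$ is excluded by Theorem~\ref{val8}, and part~(\ref{main-3}) follows. If $e \ge 4$, then all of these sizes occur by Proposition~\ref{Mval}. Together with the valencies in Proposition~\ref{Qval}, they form the set in part~(\ref{main-4}).
\end{proof}

\section{Unstable circulants of order not divisible by $8$} \label{NotDiv8Sect}

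In this section $e \in \{1,2\}$, so the connection set of every counterexample is exceptional. Write
\[ S = S_0 \cup (z + S_1) \cup \pm(\eta + S_2) \qquad \text{with } S_0, S_1, S_2 \subseteq C_m . \]
The sets $S_0$ and~$S_1$ are symmetric, but $S_2$ need not be. If $e = 1$, the last term is absent and we put $S_2 = \emptyset$.

The prime~$2$ imposes no compatibility condition. If $e = 2$, we may replace $f$ by~$-f$, so we always take $f(\eta) = -\eta$. Then $fS = S + z$ means
\begin{equation} \label{swap}
fS_0 = S_1, \qquad fS_1 = S_0, \qquad fS_2 = S_2 .
\end{equation}
Likewise, (C.4) means that \eqref{swap} holds with a unit~$u$ of~$\ZZ_m$ in place of~$f$. By passing to an odd power, we may assume that such a unit has $2$-power order. A set that satisfies~(M) but not~(C.4) is exceptional if and only if $S_0 \neq S_1$. Its size is
\[ d = 2N, \qquad \text{where } N = |S_0| + |S_2| . \]
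When $m$ is a power of a prime congruent to~$1$ modulo~$4$, we fix $i$ with $i^2 \equiv -1 \pmod m$.

\begin{prop} \label{necessity}
The size~$d$ of an exceptional set lies in the set specified in Theorem~\ref{main}.
\end{prop}

\begin{proof}
Choose $f$ as in Lemma~\ref{exc}(\ref{exc-reduced}). It jumps at an odd prime~$q$. So $m$ is not square-free, $q \ge p$, and $S$ contains $2q$ elements of the same order.

If $e = 1$, then $S_0$ contains $2q$ elements of the same order, by~\eqref{swap}. It also contains elements of another order, since otherwise (C.4) holds. So $d = 2|S_0|$ is a multiple of~$4$, and $d \ge 4p + 4$.

If $e = 2$, then $|S_0| = |S_1| \ge 2$. So $d \ge 2q + 4$ if the $2q$ elements have level~$2$, and $d \ge 4q$ otherwise. Hence $d \ge 2p + 4$.

The same bounds apply to $|S^c| = n - 2 - d$. It only remains to consider $m = p^k$. Write $f_r = f_{p,r}$. If $p \equiv 3 \pmod 4$, then every $f_r$ is~$\pm 1$, so $S_0 = S_1$, a contradiction. Thus $p \equiv 1 \pmod 4$.

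Call $r \ge 1$ \emph{mixed} if $S_0$ or~$S_2$ contains some, but not all, of the elements of order~$p^r$. If $f_r$ were the same for all mixed~$r$, then (C.4) would hold. So there is a \emph{cut}, by which we mean an index~$j$ with $f_j \neq f_{j+1}$ such that $r \le j < r'$ for some mixed $r$ and~$r'$. At a cut, $S_0 \setminus C_{p^j}$ and $S_2 \setminus C_{p^j}$ are $C_{p^j}$-periodic. In particular, $N > p^j$.

\Case{1}{Assume $e = 1$.}
Let $j$ be a cut. Then $S_0$ consists of $2l$ nonzero elements of~$C_{p^j}$ and $2t$ nontrivial cosets of~$C_{p^j}$. Since there are mixed indices on both sides, $0 < 2l < p^j - 1$ and $0 < 2t < p^{k-j} - 1$. So $d$ is as in part~(\ref{main-1pp}).

\Case{2}{Assume $e = 2$ and $p = 5$.}
Since we may pass to~$S^c$, it suffices to exclude $N \in \{9, 10, 19, 20\}$, and also $N \in \{24, 25\}$ when $k = 2$. So assume $N \le 25$.

Replace each $f_r = -1$ by~$1$, and each $f_r = -i$ by~$i$. This preserves \eqref{swap} and compatibility, so we may assume $f_r \in \{1, i\}$. Since $N \le 25$, the only cut is $j = 1$. Hence $1$ is mixed, and $f_r = f_2 \neq f_1$ for every mixed $r \ge 2$.

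Suppose $(f_1, f_2) = (i, 1)$. Then $S_0$ and~$S_1$ agree outside~$C_5$, so $|S_0 \cap C_5| = 2$. Also $|S_2 \cap C_5| \in \{0, 1, 4, 5\}$. Therefore $N \equiv 1$, $2$ or $3 \pmod 5$, which excludes all six values.

Suppose $(f_1, f_2) = (1, i)$. Outside~$C_5$, the set~$S_0$ has $10t$ elements for some~$t$, and the size of~$S_2$ is a multiple of~$20$. If $k = 2$, then $S_0 \neq S_1$ forces $t = 1$. Since $1$ is mixed, $C_5$ contributes between $1$ and~$8$ to~$N$. So $N \not\equiv 0, 9 \pmod{10}$, and if $k = 2$, then $N$ is congruent to one of $11, \ldots, 18$ modulo~$20$. Again the required values are excluded.
\end{proof}

For the converse, we use a construction that extends \cite[Example~3.9]{HMM1}.

\begin{notation} \label{data}
Let $p^k$ exactly divide~$m$, with $k \ge 2$, and let $w$ generate~$C_m$. Choose subgroups $H \subseteq F$ of~$C_m$, a unit~$\tau$ of~$\ZZ_m$, and $v \in F$ in one of the following ways.
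\begin{enumerate}
\item[(a)] If $m \neq p^k$, let $H = C_p$ and $F = \langle v \rangle = C_{m/p^{k-1}}$. Let $\tau \equiv -1 \pmod{p^k}$ and $\tau \equiv 1 \pmod{m/p^k}$.
\item[(b)] If $m = p^k$ and $p \equiv 1 \pmod 4$, let $H = F = C_{p^j}$ for some $1 \le j < k$. Let $\tau = i$, and let $v$ have order~$p$.
\end{enumerate}
In both cases $\tau^2 = \pm 1$, $\tau v \neq \pm v$, and $\tau w \notin \pm w + H$. The number $\kappa = (m - |F|)/|H|$ of cosets of~$H$ in $C_m \setminus F$ is even and at least~$4$.
\end{notation}

\begin{lem} \label{construct}
Let $A \subseteq F \setminus \{0\}$ be symmetric, with $v \in A \setminus \tau A$. In case~\textup{(a)}, assume further that $A \setminus \tau A = \{\pm v\}$. Let $W \subseteq C_m \setminus F$ be symmetric and $H$-periodic, and put
\[ S_0 = A \cup W, \qquad S_1 = \tau A \cup W . \]
If $e = 1$, assume $w \in W$ and $\tau w \notin W$. If $e = 2$, put $S_2 = B \cup W'$, where $B = \tau B \subseteq F$, and $W' \subseteq C_m \setminus F$ is an $H$-periodic set that either equals $w + H$, or contains $\pm w$ but not~$\tau w$. Then $X$ is a counterexample.
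\end{lem}

\begin{proof}
In case~(a), let $f_{p,1} = -1$. In case~(b), let $f_{p,r} = i$ for $r \le j$. Let all other entries at odd primes be~$1$. Then $f$ acts as~$\tau$ on~$F$ and trivially on $C_m \setminus F$. It is compatible with~$S$ and satisfies~\eqref{swap}. Also $S_0 \neq S_1$, and $S$ contains a generator of~$\ZZ_n$, namely $z + w$ or $\eta + w$.

To see that $S$ is spread, suppose $S_0$ is $C_q$-periodic for a prime $q \mid m$. Since $C_q \subseteq F$, the sets $A$, $\tau A$ and $A \setminus \tau A$ are $C_q$-periodic. This is impossible in case~(a), because $|A \setminus \tau A| = 2$. It is impossible in case~(b), because $v \in A$ and $0 \notin A$.

Finally, suppose a unit~$u$ of $2$-power order satisfies~\eqref{swap}. Then $u$ interchanges $A$ with~$\tau A$, and preserves $W$ and~$W'$. In case~(a), we get $uv = \pm \tau v$. So $u \equiv \pm\tau \pmod{|F|}$, and therefore $u = \pm\tau$, since the kernel of reduction modulo~$|F|$ has odd order. In case~(b), we get $u \neq \pm 1$, so $\tau \in \langle u \rangle$, since the group of units is cyclic. Thus $\tau$ or~$-\tau$ preserves $W$ and~$W'$. This contradicts the choice of~$W$ if $e = 1$, and of~$W'$ if $e = 2$. Now apply Proposition~\ref{types}(\ref{types-suff}).
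\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main} for $e \in \{1,2\}$]
By Proposition~\ref{necessity}, we need only construct a counterexample of each listed valency $d = 2N$.

In Lemma~\ref{construct}, $|A|$ can be any even number from $2$ to $|F| - 3$. In case~(b), take any symmetric set that contains~$v$ but neither $0$ nor~$\tau v$. In case~(a), add to $\{\pm v\}$ a union of $\langle -1, \tau \rangle$-orbits on $F \setminus \{0, \pm v, \pm\tau v\}$. These orbits have size $2$ or~$4$, and at least one has size~$2$.

\Case{1}{Assume $e = 1$.}
The set~$W$ can consist of any even number of cosets from $2$ to $\kappa - 2$. In case~(b), letting $j$ vary gives exactly the numbers in part~(\ref{main-1pp}). In case~(a), we have $|F| - 3 \ge 3p - 3 \ge 2p$. So $N = |A| + |W|$ takes every even value from $2p + 2$ to $m - 2p - 3$, which gives part~(\ref{main-1}).

\Case{2}{Assume $e = 2$.}
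The set~$W$ can have any even number of cosets from $0$ to~$\kappa$, and $W'$ can have any number from $1$ to $\kappa - 1$. So $|W| + |W'|$ can be $t\,|H|$ for any $1 \le t \le 2\kappa - 1$. In case~(a), $|B|$ can be any number from $0$ to~$|F|$. In case~(b), it can be any such number congruent to $0$ or~$1$ modulo~$4$. Hence, if $|F| \neq 5$, then $|A| + |B|$ takes all values from $2$ to $2|F| - 3$, and we obtain every~$N$ with
\begin{equation} \label{range}
|H| + 2 \le N \le 2m - |H| - 3 .
\end{equation}
Taking $|H| = p$ proves part~(\ref{main-2}) unless $m = 5^k$.

Let $m = 5^k$. For $j = 1$, we have $|A| + |B| \in \{2, 3, 6, 7\}$. This gives every $N \equiv 1$, $2$ or $3 \pmod 5$ from $7$ to $2m - 8$. If $k \ge 3$, then \eqref{range} with $j = 2$ gives every $N$ from $27$ to $2m - 28$. The values still required are $N = 14, 15$, also $N = 24, 25$ if $k \ge 3$, and the corresponding values $2m - 1 - N$.

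For these, let $f_{5,1} = 1$ and $f_{5,r} = i$ for $r \ge 2$. Let $v$ have order~$5$. Let $W$ be a symmetric union of two nontrivial cosets of~$C_5$, or of two or four if $k \ge 3$, that contains~$w$ but not~$iw$. Put
\[ S_0 = \{\pm v\} \cup W, \qquad S_1 = \{\pm v\} \cup iW, \]
and let $S_2$ be a subset of~$C_5$ of size $2$ or~$3$. Then $f$ is compatible with~$S$ and satisfies~\eqref{swap}. A unit of $2$-power order that satisfies~\eqref{swap} would preserve $\{\pm v\}$, and so equal~$\pm 1$. This is impossible because $W \neq iW$. So $S$ is exceptional, and hence so is~$S^c$.

Both sets are spread, since they contain elements of order~$5$ but not~$0$. Both generate~$\ZZ_n$: the set~$S$ contains $w$ and an odd element, and $S^c$ contains $\eta + w$. By Proposition~\ref{types}(\ref{types-suff}), they give counterexamples of the remaining valencies.
\end{proof}

\end{document}
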